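# A short proof of the Aka–Gelander–Soifer theorem on profinitely dense free subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aka, Gelander and Soifer proved that an arithmetic group $\Gamma$ with the congruence subgroup property has a profinitely dense free subgroup of rank at most $d(\widehat\Gamma)+2$. We give a short proof. One ping-pong table in the adjoint representation yields profinitely dense sets $U_1,\dots,U_k\subset\Gamma$ such that *every* choice of one element from each set is a free basis. Freeness then places no constraint on the cosets in which the generators are chosen. The proof uses no proximal elements, no ergodic theory and no form of the Tits alternative.

## 1. Introduction

Throughout, $G\le \mathrm{GL}_n$ is a connected, simply connected, semisimple $\mathbb Q$-group with $G(\mathbb R)$ non-compact, and $\Gamma\le G(\overline{\mathbb Q})$ is commensurable with $G(\mathbb Z)$. The *congruence subgroup property* (CSP) means that $\widehat{G(\mathbb Z)}\to G(\widehat{\mathbb Z})$ has finite kernel.

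A subset of $\Gamma$ is *profinitely dense* if it meets every coset of every finite-index normal subgroup. It then meets every coset of every finite-index subgroup. Let $d=d(\widehat\Gamma)$ be the least number of topological generators of the profinite completion $\widehat\Gamma$.

**Theorem 1** (Aka–Gelander–Soifer [AGS]). *If $G$ has the CSP, then $\Gamma$ contains a profinitely dense free subgroup of rank at most $d+2$.*

### Previous work

Margulis and Soifer [MS] constructed profinitely dense free subgroups with no bound on the rank. Soifer and Venkataramana [SV] obtained finite rank under the CSP.

The proof of Theorem 1 in [AGS] starts from Tits' Zariski-dense free pair and his proximal representation [T]. It combines perturbation estimates for hyperbolic elements with the Howe–Moore theorem to find transversal hyperbolic elements in prescribed cosets. It then adds generators one at a time through "rooted free systems", modifying the ping-pong table at each step.

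As noted in [AGS], one can instead use the general machinery of [MS] and of Breuillard–Gelander [BG]. For $\mathrm{SL}_n(\mathbb Z)$, Gelander and Meiri [GM] gave a variant with $2n^2-2n$ unipotent generators, using a minimality theorem of Conze and Guivarc'h. See also the survey [GGS].

### What is new

The contribution of this paper is the proof. We split the theorem into two independent statements.

**Proposition A.** *Let $k\ge2$ and $J=\{\pm1,\dots,\pm k\}$. There are profinitely dense subsets $U_j\subset\Gamma$ $(j\in J)$, with $U_{-j}=U_j^{-1}$, such that*
$$u_1\cdots u_r\ne1\quad\text{whenever } r\ge1,\ u_l\in U_{j_l},\text{ and } j_{l+1}\ne-j_l \text{ for all } l<r.$$
*In particular, any $t_1\in U_1,\dots,t_k\in U_k$ freely generate a free group.*

**Lemma B.** *If $G$ has the CSP, there are cosets $C_1,C_2$ of a finite-index subgroup of $\Gamma$ such that $\langle a,b\rangle$ has open closure in $\widehat\Gamma$ for all $a\in C_1$, $b\in C_2$.*

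**Proof of Theorem 1.** Take $k\ge d+2$ in Proposition A. Choose $t_1\in U_1\cap C_1$ and $t_2\in U_2\cap C_2$. The closure of $\langle t_1,t_2\rangle$ contains an open normal subgroup $M$ of $\widehat\Gamma$. The finite group $\widehat\Gamma/M$ is generated by $d$ elements, and every $U_j$ maps onto it. So there are $t_j\in U_j$, $3\le j\le d+2$, whose images generate it. The group $\langle t_1,\dots,t_{d+2}\rangle$ is dense in $\widehat\Gamma$, and it is free of rank $d+2$ by Proposition A. ∎

The main simplification is Proposition A, which replaces all the dynamics and ergodic theory of [AGS]. Its proof needs only Borel density, linear algebra and compactness. The table is fixed once, before any coset is considered, and no generator is ever replaced by a power. Lemma B rests on strong approximation, as does the corresponding step of [AGS]. We quote no result on the existence of free subgroups.

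### Credit for ideas

The plan of using two generators to reach an open subgroup and $d$ more to fill a finite quotient is that of [AGS]. Limits of minimal rank are a standard tool for linear semigroups; see [AMS, BQ]. Conjugating a generic element by a contracting one is a device from [T] and [BG]. Ping-pong without proximality appears in [SGV]. The use of logarithms in Lemma B is a $p$-adic version of an argument of Kuranishi [K].

## 2. Standard facts

Write $G=G_1\times G_2$, where $G_1\neq1$ is the product of the almost $\mathbb Q$-simple factors with non-compact real points, and $G_2(\mathbb R)$ is compact. The projection of $G(\mathbb Z)$ to $G_2(\mathbb R)$ is arithmetic, hence discrete, hence finite. Therefore
$$\Gamma_0=\Gamma\cap G_1(\mathbb Z)$$
has finite index in both $\Gamma$ and $G(\mathbb Z)$. Let $\mathfrak g$ be the Lie algebra of $G_1$. We use two classical facts.

**(F1)** (Borel–Harish-Chandra, Borel; see [PR, Chapter 4].) The group $\Gamma_0$ is finitely generated, and each of its finite-index subgroups is Zariski dense in $G_1$.

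**(F2)** (Strong approximation; Weisfeiler [W], Nori [N, §5].) Since $G_1$ is connected, semisimple and simply connected, every finitely generated Zariski-dense subgroup of $G_1(\mathbb Z)$ has open closure in $G_1(\widehat{\mathbb Z})=\prod_pG_1(\mathbb Z_p)$.

## 3. Proof of Proposition A

### The representation

The group $\Gamma_0$ is infinite by (F1). Its adjoint action on $\mathfrak g(\mathbb R)$ has finite kernel and preserves the lattice $\mathfrak g(\mathbb R)\cap M_n(\mathbb Z)$. So this action is unbounded, and hence it is unbounded on some simple ideal $V$ of $\mathfrak g(\mathbb C)$.

The group $G(\mathbb C)$ acts irreducibly on $V$, with $G_2$ acting trivially. We use the same letter for an element of $\Gamma$ and for the operator it induces on $V$. Let $A^*$ be the adjoint of $A\in\operatorname{End}V$ for the Killing form. This bilinear form is nondegenerate and invariant, so $g^*=g^{-1}$ for $g\in\Gamma$.

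We need one general position statement.

> **(∗)** Given a finite set $\mathcal A\subset\operatorname{End}V\setminus\{0\}$, every coset of a finite-index subgroup of $\Gamma$ contains an $x$ with $AxB\ne0$ and $Ax^{-1}B\ne0$ for all $A,B\in\mathcal A$.

Indeed, let $H$ be the image of $G(\mathbb C)$ in $\mathrm{GL}(V)$. By irreducibility, $H\cdot\operatorname{im}B$ spans $V$, so it is not contained in $\ker A$. Each condition therefore defines a non-empty Zariski-open subset of $H$. These subsets have non-empty intersection because $H$ is connected. By (F1), the image of the coset is Zariski dense in $H$, so it meets the intersection.

### Step 1: a limit of minimal rank

Let $S$ be the closure of $\{cg:c\in\mathbb C,\ g\in\Gamma\}$ in $\operatorname{End}V$, for the usual topology. It is closed under products and adjoints. It contains a non-zero singular operator: if $\|g\|\to\infty$ along a sequence in $\Gamma$, then any limit point of $g/\|g\|$ has norm $1$ and determinant $0$.

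Choose a non-zero $P\in S$ of minimal rank. Then $P$ is singular. Write
$$P=\lim c_mg_m,\qquad Q=P^*=\lim c_mg_m^{-1},\qquad W=\operatorname{im}P .$$
The operator $QP=\lim c_m^2\,\mathrm{Id}$ is both scalar and singular, so it is zero. Thus $W\subset\ker Q$.

Both $P$ and $Q$ have minimal rank, so for $A\in S$ we have
$$AP\ne0\ \Rightarrow\ W\cap\ker A=0,\qquad\qquad AQ\ne0\ \Rightarrow\ \ker AQ=\ker Q. \tag{1}$$

### Step 2: the table

By (∗), we can choose elements $h_j\in\Gamma$ $(j\in J)$, one after another, such that $Qh_i^{-1}h_jP\ne0$ for all $i\ne j$. By (1),
$$h_i^{-1}h_jW\cap\ker Q=0\qquad(i\ne j).$$

For a subspace $L$, write $[L]$ for its image in the projective space $\mathbb P(V)$. The compact sets $h_i^{-1}h_j[W]$, $i\neq j$, are disjoint from $[\ker Q]$, which contains $[W]$. Hence $[W]$ has a compact neighbourhood $X$ so small that the compact set
$$K=\bigcup_{i\ne j}h_i^{-1}h_jX$$
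is disjoint from both $X$ and $[\ker Q]$. In particular, the sets $h_jX$ are pairwise disjoint. Define
$$U=\{a\in\Gamma: aK\subset X\text{ and }a^{-1}K\subset X\},\qquad U_j=h_jUh_{-j}^{-1}.$$

Then $U_{-j}=U_j^{-1}$, and each element of $U_j$ maps $h_iX$ into $h_jX$ for every $i\ne-j$. Given a product $u_1\cdots u_r$ as in the proposition, choose $i\in J\setminus\{j_1,-j_r\}$. The product maps $h_iX$ into the disjoint set $h_{j_1}X$, so it is not $1$.

### Step 3: density

It remains to show that $U$ is profinitely dense, since its translates $U_j$ then are too. We claim that for $x\in\Gamma$,
$$PxQ\ne0\ \text{ and }\ Px^{-1}Q\ne0\quad\Longrightarrow\quad g_mxg_m^{-1}\in U\ \text{ for all large }m. \tag{2}$$
Indeed,
$$c_m^2\,(g_mxg_m^{-1})^{\pm1}\longrightarrow Px^{\pm1}Q .$$
Both limits have image inside $W$, and by (1) both have kernel $\ker Q$. Since $K$ is compact and avoids $[\ker Q]$, the projective maps $(g_mxg_m^{-1})^{\pm1}$ converge uniformly on $K$ to maps with values in $[W]$. So they eventually map $K$ into $X$. This proves (2).

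Now let $C$ be a coset of a finite-index normal subgroup $N$ of $\Gamma$. Pass to a subsequence along which $g_mN$ is constant. Then $g_m^{-1}Cg_m$ is a coset of $N$ that does not depend on $m$. By (∗), it contains an $x$ satisfying the hypothesis of (2). For large $m$ we get $g_mxg_m^{-1}\in U\cap C$. ∎

## 4. Proof of Lemma B

**A generic pair generates $\mathfrak g$.** Choose $Y$ in a Cartan subalgebra of $\mathfrak g(\mathbb C)$ such that the root values $\alpha(Y)$ are pairwise distinct. Let $Z=\sum_\alpha e_\alpha$ be a sum of non-zero root vectors, one for each root. By the Vandermonde determinant, every $e_\alpha$ lies in the span of the vectors $(\operatorname{ad}Y)^mZ$. So $Y$ and $Z$ generate $\mathfrak g(\mathbb C)$.

Fix iterated brackets in two variables whose values at $(Y,Z)$ form a basis. Their determinant in a rational basis of $\mathfrak g$ is a non-zero polynomial $f$ on $\mathfrak g\times\mathfrak g$ with rational coefficients. Every pair with $f\ne0$ generates the Lie algebra.

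**The two cosets.** Fix a prime $p$. By (F1) and (F2), the closure of $\Gamma_0$ in $G_1(\mathbb Z_p)$ is open. It therefore contains an open subgroup $\Omega$ that $\log$ maps homeomorphically onto a neighbourhood of $0$ in $\mathfrak g(\mathbb Q_p)$. A non-zero polynomial cannot vanish on a non-empty $p$-adic open set, so
$$D=\{(a,b)\in\Omega\times\Omega: f(\log a,\log b)\ne0\}$$
is open and non-empty. Hence $D$ contains a point of $\Gamma_0\times\Gamma_0$. It then also contains a product $C_1\times C_2$ of two cosets in $\Gamma_0$ of the finite-index subgroup $\{g\in\Gamma_0:g\equiv1 \bmod p^e\}$, for $e$ large.

Let $a\in C_1$ and $b\in C_2$. The Lie algebra over $\mathbb Q_p$ of the Zariski closure of $\langle a,b\rangle$ contains
$$\log a=\lim_{m\to\infty} p^{-m}(a^{p^m}-1),$$
and likewise $\log b$. So it is all of $\mathfrak g(\mathbb Q_p)$, and $\langle a,b\rangle$ is Zariski dense in $G_1$.

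**Openness.** The group $\widehat{\Gamma_0}$ is an open subgroup of both $\widehat\Gamma$ and $\widehat{G(\mathbb Z)}$. By the CSP, the map $\pi:\widehat{\Gamma_0}\to G_1(\widehat{\mathbb Z})$ has finite kernel. Let $L$ be the closure of $\langle a,b\rangle$ in $\widehat{\Gamma_0}$. By (F2), $\pi(L)$ has finite index in $G_1(\widehat{\mathbb Z})$. Since $\ker\pi$ is finite, the closed subgroup $L$ has finite index in $\widehat{\Gamma_0}$. It is therefore open in $\widehat\Gamma$. ∎

This completes the proof of Theorem 1.

## 5. Complement: the second theorem of [AGS]

The same table also gives the other result of [AGS].

**Theorem 2** ([AGS]). *Suppose $G$ has the CSP. Let $\mathfrak U$ be the set of locally free subgroups of $\Gamma$ that contain a finitely generated profinitely dense subgroup. Then $\mathfrak U$ has uncountably many maximal elements.*

*Proof.* We first show that each $U_j$ generates $\Gamma$. Let $E\ni1$ be a finite generating set of $\Gamma$. Applying (∗) to the operators $Ps$ and $s^{-1}Q$ for $s\in E$, we find $x$ with $P(sx)^{\pm1}Q\ne0$ for all $s\in E$. By (2), $g_mExg_m^{-1}\subset U$ for large $m$. Hence $U_jU_j^{-1}$ contains the generating set $(h_jg_m)E(h_jg_m)^{-1}$.

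Now take $k=d+4$, construct $F=\langle t_1,\dots,t_{d+2}\rangle$ as in the proof of Theorem 1, and fix $b\in U_{d+4}$. Then $b\notin F$ by Proposition A, so $F$ is finitely generated, proper and profinitely dense. In a free group, finitely generated subgroups are profinitely closed (M. Hall [H]). So the finitely generated group $\Gamma$ is not free, and every member of $\mathfrak U$ is a proper subgroup.

Let $H_1,H_2,\dots$ be any sequence of proper subgroups of $\Gamma$. Since $U_{d+3}$ generates $\Gamma$, there are $a_m\in U_{d+3}$ with
$$y_m=b^ma_mb^{-m}\notin H_m\qquad(m\ge1).$$
Expand a non-empty reduced word in $t_1,\dots,t_{d+2},y_1,y_2,\dots$ and merge adjacent powers of $b$. The result is a non-empty product of non-zero powers of elements of $U_1,\dots,U_{d+4}$, in which consecutive factors come from sets with different indices. By Proposition A it is not $1$.

Thus $\langle F,y_1,y_2,\dots\rangle$ is free and belongs to $\mathfrak U$. A union of a chain of locally free groups is locally free, so by Zorn's lemma this group lies in a maximal element of $\mathfrak U$. That element differs from every $H_m$. Hence no sequence exhausts the maximal elements of $\mathfrak U$. ∎
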